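\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\He}{\mathbb{H}}

\title[Sobolev extensions via random Whitney covers]
{Sobolev extensions of Lipschitz mappings via random Whitney covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zimmerman proved that a Lipschitz mapping from a compact subset of $\R^m$ into a
Lipschitz $(n-1)$-connected metric space, such as the Heisenberg group $\He^n$,
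has a Sobolev extension for every exponent $1\le p<n+1$.
We give a short proof of this theorem which uses neither a triangulation of the
domain nor radial projections.
The Whitney cubes are enlarged by random amounts, and at each point only the $n+1$
largest of the associated weights are used.
The resulting extension satisfies $d(F(x),F(y))\le g(x)|x-y|$ for all $x\ne y$
with $g\in L^p$, and its Sobolev regularity is read off from this inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $m$ and $n$ be positive integers.
We call a nonempty metric space $(Y,d)$ \emph{Lipschitz $(n-1)$-connected with
constant $\gamma\ge1$} when, for $1\le k\le n$ and $L\ge0$, each $L$-Lipschitz
mapping of the sphere $S^{k-1}$ into $Y$ is the restriction of a
$\gamma L$-Lipschitz mapping of the closed ball $B^k$.
For such a target and for $m\le n$, Lipschitz mappings on closed subsets of $\R^m$
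extend to Lipschitz mappings on $\R^m$; see \cite{almgren,jls,lang_sch}.
The Heisenberg group $\He^n$ is an example, by a theorem of Wenger and
Young \cite{wenger_young}.
Balogh and F\"assler \cite{balogh_fassler} showed that, for this target,
Lipschitz extensions may fail to exist as soon as $m>n$.

Zimmerman \cite{zimmerman} discovered that Sobolev extensions exist in every
dimension. The purpose of this paper is to give a simpler proof of his results.
We begin with the statement for $\He^n$; the notation is explained in
Sections~\ref{sec_heis} and~\ref{sec_sob}.

\begin{theorem}[Zimmerman]
\label{heis}
Let $Z$ be a compact subset of a bounded domain $\Omega\subset\R^m$, and let
$1\le p<n+1$.
Every $L$-Lipschitz mapping $f:Z\to\He^n$ has an extension
$F=(F_1,\dots,F_{2n+1})\in W^{1,p}(\Omega,\He^n)$ whose components lie in
$ACL^p(\Omega)$ and satisfy
$$
\Vert\partial_kF_j\Vert_{L^p(\Omega)}\le CL(\diam\Omega)^{m/p}
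\qquad\text{for } 1\le k\le m,\ 1\le j\le 2n,
$$
where $C=C(m,n,p)$.
\end{theorem}

\begin{corollary}[Zimmerman]
\label{local}
If $Z\subset\R^m$ is compact and $1\le p<n+1$, then every Lipschitz mapping
$f:Z\to\He^n$ has an extension in $W^{1,p}_{loc}(\R^m,\He^n)$.
\end{corollary}

The range of exponents is sharp \cite[Proposition 1.2]{zimmerman}.
For a general target, Sobolev regularity is tested with real valued Lipschitz
functions, following Ambrosio \cite{ambrosio} and Reshetnyak \cite{reshetnyak}.
Thus $AR^{1,p}(\Omega,Y)$ consists of the mappings $F:\Omega\to Y$ which admit a
non-negative $g\in L^p(\Omega)$ such that
\begin{equation}
\label{AR}
\phi\circ F\in W^{1,p}(\Omega)
\quad\text{and}\quad
|\partial_k(\phi\circ F)|\le Kg\ \text{ a.e.}
\end{equation}
whenever $\phi:Y\to\R$ is $K$-Lipschitz and $1\le k\le m$.

\begin{theorem}[Zimmerman]
\label{general}
Let $Z$, $\Omega$ and $p$ be as in Theorem~\ref{heis}, and let $Y$ be Lipschitz
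$(n-1)$-connected with constant $\gamma$.
Every $L$-Lipschitz mapping $f:Z\to Y$ has an extension $F\in AR^{1,p}(\Omega,Y)$
for which \eqref{AR} holds with
$$
\Vert g\Vert_{L^p(\Omega)}\le CL(\diam\Omega)^{m/p},\qquad C=C(m,n,p,\gamma).
$$
In addition, $\phi\circ F\in ACL^p(\Omega)$ for each Lipschitz $\phi:Y\to\R$.
\end{theorem}

We will deduce all three results from the following stronger statement.

\begin{theorem}
\label{pointwise}
Let $Z\subset\R^m$ be closed, let $\mu$ be a finite Borel measure on $\R^m$, let
$1\le p<n+1$, and let $Y$ be Lipschitz $(n-1)$-connected with constant $\gamma$.
For every $L$-Lipschitz mapping $f:Z\to Y$ there are an extension $F:\R^m\to Y$ and
a Borel function $g:\R^m\to[0,\infty]$ such that
\begin{equation}
\label{key}
d(F(x),F(y))\le g(x)\,|x-y|\qquad\text{for all } x\ne y
\end{equation}
and $\Vert g\Vert_{L^p(\mu)}\le CL\,\mu(\R^m)^{1/p}$, where $C=C(m,n,p,\gamma)$.
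\end{theorem}

The proof in \cite{zimmerman} triangulates $\R^m\setminus Z$ by simplices of
controlled shape, extends $f$ to the $n$-skeleton, and composes this extension with
$m-n$ radial projections. The energy is then estimated by induction over the
skeleta. Further arguments give absolute continuity across $Z$ and the passage from
$AR^{1,p}(\Omega,\He^n)$ to $W^{1,p}(\Omega,\He^n)$.
A similar construction for manifold targets is discussed by
Van Schaftingen \cite{van_schaftingen}.

We keep two classical ingredients of that proof, namely Whitney cubes and the
filling of simplices of dimension at most $n$. The triangulation and the
projections are replaced by one formula. Given bump functions $u_i$ around the
Whitney cubes, we form the weights
$$
w_i(x)=\big(u_i(x)-\lambda(x)\big)^+,
$$
where $\lambda(x)$ is the $(n+2)$nd largest of the numbers $u_i(x)$.
At most $n+1$ weights are nonzero, so after normalization they describe a point of
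a standard $n$-simplex. The normalization degenerates only when the $n+2$ largest
values nearly agree. If the heights of the bumps are random and independent, then
agreement to relative accuracy $\varepsilon$ has probability
$O(\varepsilon^{n+1})$. This is the entire energy estimate.
Since \eqref{key} holds for all pairs of points, no removability argument is needed
for $Z$ or for the singular set, and the contact equation in $\He^n$ follows by
taking a difference quotient. The price is that the heights are found by averaging
rather than written down.

Several of the ideas are borrowed. Factoring an extension through an abstract
complex by means of normalized bump functions is the method of Lang and
Schlichenmaier \cite{lang_sch}; see also Basso \cite{basso}. There the cover has
multiplicity at most $n+1$ from the start, which corresponds to $\lambda\equiv0$.
Selecting a singular mapping by averaging goes back to Federer and
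Fleming \cite{federer_fleming} and to Hardt and Lin \cite{hardt_lin}, and Lee and
Naor \cite{lee_naor} applied random partitions to Lipschitz extension.
Our probability estimate is an elementary analogue of a bound for clustering with
randomly shifted distances due to Miller, Peng, Vladu and
Xu \cite[Lemma 2.2]{mpvx}. Weights obtained by subtracting an order statistic occur
in nearest neighbor classification \cite{dudani}. Finally, \eqref{key} is a
one-sided form of the inequality defining the Sobolev spaces of
Haj\l{}asz \cite{hajlasz}.

The paper is arranged as follows. Section~\ref{sec_heis} collects what we need
about $\He^n$, and Section~\ref{sec_sob} shows that \eqref{key} implies Sobolev
regularity. Section~\ref{sec_whitney} contains the two classical ingredients.
The theorems are proved in Section~\ref{sec_main}.
We quote the Whitney decomposition and the ACL criterion from textbooks.
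The theorem of Wenger and Young is used, as in \cite{zimmerman}, only to know that
$\He^n$ is an admissible target.

\section{The Heisenberg group}
\label{sec_heis}

For $\xi,\eta\in\R^{2n}$ put
$\omega(\xi,\eta)=\sum_{j=1}^n(\xi_{2j}\eta_{2j-1}-\xi_{2j-1}\eta_{2j})$,
so that $|\omega(\xi,\eta)|\le|\xi||\eta|$.
We realize $\He^n$ as $\R^{2n}\times\R$ with the product
$$
(\xi_0,\tau_0)*(\xi_1,\tau_1)
=\big(\xi_0+\xi_1,\ \tau_0+\tau_1+2\omega(\xi_0,\xi_1)\big).
$$
An absolutely continuous curve $(\xi,\tau):[0,1]\to\R^{2n}\times\R$ is
\emph{horizontal} if $\tau'=2\omega(\xi,\xi')$ almost everywhere, and its length
is then $\int_0^1|\xi'|$. The \emph{Carnot--Carath\'eodory distance} $d$ between
two points is the infimal length of a horizontal curve joining them.

If a horizontal curve of length $\ell$ joins $q_0=(\xi_0,\tau_0)$ to
$q_1=(\xi_1,\tau_1)$, then $|\xi-\xi_0|\le\ell$ along the curve, and
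$\tau_1-\tau_0-2\omega(\xi_0,\xi_1-\xi_0)=2\int_0^1\omega(\xi-\xi_0,\xi')$.
Taking the infimum over curves, we obtain
\begin{equation}
\label{cc}
|\xi_1-\xi_0|\le d(q_0,q_1),
\qquad
|\tau_1-\tau_0-2\omega(\xi_0,\xi_1-\xi_0)|\le 2\,d(q_0,q_1)^2.
\end{equation}
Consequently, the first $2n$ coordinate functions are $1$-Lipschitz on $(\He^n,d)$,
and the last one is Lipschitz on each bounded subset of $(\He^n,d)$.

The next statement is \cite[Theorem 1.1]{wenger_young}, applied to the balls $B^k$
with $k\le n$ and to the jet space $J^1(\R^n)\cong\He^n$.

\begin{theorem}[Wenger--Young]
\label{WY}
The space $(\He^n,d)$ is Lipschitz $(n-1)$-connected, with a constant depending
only on $n$.
\end{theorem}

\section{Sobolev mappings and a pointwise inequality}
\label{sec_sob}

Let $\Omega\subset\R^m$ be a bounded domain and $1\le p<\infty$.
A function $u\in L^p(\Omega)$ belongs to $ACL^p(\Omega)$ if it is locally
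absolutely continuous on almost every line parallel to a coordinate axis and its
classical partial derivatives lie in $L^p(\Omega)$.
The ACL criterion \cite[Theorem 2.1.4]{ziemer} says that such a function is in
$W^{1,p}(\Omega)$, and that its weak and classical partial derivatives agree almost
everywhere.

\begin{definition}
The class $W^{1,p}(\Omega,\He^n)$ consists of those
$F=(\xi,\tau)\in W^{1,p}(\Omega,\R^{2n}\times\R)$ which solve the
\emph{contact equation}
\begin{equation}
\label{contact}
\partial_k\tau=2\omega(\xi,\partial_k\xi)\quad\text{a.e., for }1\le k\le m.
\end{equation}
We write $F\in W^{1,p}_{loc}(\R^m,\He^n)$ if $F\in W^{1,p}(B,\He^n)$ for every
open ball $B$.
\end{definition}

\begin{lemma}
\label{acl}
Suppose $F:\Omega\to Y$ satisfies \eqref{key} in $\Omega$, where
$g:\Omega\to[0,\infty]$ is a Borel function in $L^p(\Omega)$.
Then $F(\Omega)$ is bounded. If $\phi:F(\Omega)\to\R$ is $K$-Lipschitz, then
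$\phi\circ F\in ACL^p(\Omega)$ and \eqref{AR} holds.
\end{lemma}

\begin{proof}
The function $g$ is finite almost everywhere. Using \eqref{key} at one point where
$g$ is finite shows that $F$ is bounded, and using it at all such points shows that
$F$ is continuous almost everywhere.
Hence $u=\phi\circ F$ is bounded and measurable.

Let $x$ be an interior point of a segment $[a,b]\subset\Omega$. Then
$$
d(F(a),F(b))\le g(x)\big(|x-a|+|x-b|\big)=g(x)\,|a-b|,
$$
and averaging over $x$ gives $d(F(a),F(b))\le\int_{[a,b]}g\,ds$.
By Fubini's theorem, $g$ is integrable along almost every line parallel to a
coordinate axis, and so $u$ is locally absolutely continuous on almost every such
line. Finally, \eqref{key} gives $|\partial_ku(x)|\le Kg(x)$ wherever the
derivative exists and $g(x)<\infty$.
\end{proof}

\section{Whitney cubes and Lipschitz extensions}
\label{sec_whitney}

Let $Z$ be a nonempty, closed, proper subset of $\R^m$, and write
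$\delta(x)=\dist(x,Z)$. By Whitney's theorem \cite[Chapter VI, Theorem 1]{stein},
$\R^m\setminus Z$ is a union of closed cubes $Q_i$, $i\in\N$, with disjoint
interiors, whose diameters $r_i$ satisfy $r_i\le\dist(Q_i,Z)\le4r_i$.
Let $z_i$ be a point of $Z$ nearest to $Q_i$, and for $x\in\R^m$ put
$$
I(x)=\{i\in\N:\dist(x,Q_i)<r_i/2\}.
$$
The triangle inequality gives
\begin{equation}
\label{whitney}
r_i/2\le\delta(x)\le|x-z_i|\le6r_i\le12\,\delta(x)
\qquad\text{for } i\in I(x).
\end{equation}
In particular, $I(x)$ is empty for $x\in Z$.
The cubes $Q_i$ with $i\in I(x)$ lie in the ball of radius $3\delta(x)$ about $x$
and have side length at least $\delta(x)/(6\sqrt m)$. Comparing volumes, we find
\begin{equation}
\label{overlap}
\#I(x)\le N:=(36\sqrt m)^m.
\end{equation}

Our simplices will be standard simplices in the sequence space $\ell^1$, whose norm
and unit vectors we denote by $\Vert\cdot\Vert$ and $e_i$.
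Write $\spt v=\{i:v_i\ne0\}$. For a nonempty finite set $J\subset\N$, let
$\Delta_J$ be the convex hull of $\{e_i:i\in J\}$, and let $\Sigma^{(k)}$ be the
union of all $\Delta_J$ with $\#J\le k+1$.
The following lemma is the usual extension over skeleta; compare
\cite[Section 5]{lang_sch} and \cite[Lemma 4.2]{zimmerman}.

\begin{lemma}
\label{skeleton}
Let $Y$ be Lipschitz $(n-1)$-connected with constant $\gamma$. Given points
$q_i\in Y$, $i\in\N$, put $D(J)=\diam\{q_i:i\in J\}$.
There is a mapping $G:\Sigma^{(n)}\to Y$ with $G(e_i)=q_i$ for all $i$ and
\begin{equation}
\label{G}
d(G(v),G(v'))\le C\,D(\spt v\cup\spt v')\,\Vert v-v'\Vert
\end{equation}
for all $v,v'\in\Sigma^{(n)}$, where $C=C(n,\gamma)$.
\end{lemma}

\begin{proof}
On $\Sigma^{(0)}$, \eqref{G} holds with the constant $C_0=1$.
Let $1\le k\le n$, and assume that $G$ has been defined on $\Sigma^{(k-1)}$ so that
\eqref{G} holds with a constant $C_{k-1}$.
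If $\#J=k+1$, then $G$ is $C_{k-1}D(J)$-Lipschitz on $\partial\Delta_J$.
The pair $(\Delta_J,\partial\Delta_J)$ is bi-Lipschitz equivalent to
$(B^k,S^{k-1})$, with a constant depending only on $k$.
Hence $G$ extends to an $AD(J)$-Lipschitz mapping on $\Delta_J$, where
$A\ge C_{k-1}$ depends only on $k$, $\gamma$ and $C_{k-1}$.
Distinct $k$-simplices meet only in $\Sigma^{(k-1)}$, so this defines $G$ on
$\Sigma^{(k)}$, and $G$ is $AD(J)$-Lipschitz on $\Delta_J$ whenever $\#J\le k+1$.

Now take $v,v'\in\Sigma^{(k)}$ and write $D=D(\spt v\cup\spt v')$.
The coordinatewise minimum $a=\min(v,v')$ satisfies
$$
\Vert v-a\Vert=\Vert v'-a\Vert=1-\Vert a\Vert=\tfrac12\Vert v-v'\Vert.
$$
If $a\ne0$, the point $b=a/\Vert a\Vert$ lies in both $\Delta_{\spt v}$ and
$\Delta_{\spt v'}$, and $\Vert b-a\Vert=1-\Vert a\Vert$.
Thus $b$ is within $\Vert v-v'\Vert$ of both $v$ and $v'$, and passing through $b$
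gives $d(G(v),G(v'))\le2AD\Vert v-v'\Vert$.
If $a=0$, then $\Vert v-v'\Vert=2$, and passing through one vertex of each simplex
gives $d(G(v),G(v'))\le2AD+D+2AD$.
In both cases \eqref{G} holds with $C_k=2A+1$.
\end{proof}

\section{Proofs of Theorems \ref{pointwise}, \ref{general} and \ref{heis}}
\label{sec_main}

We first prove Theorem~\ref{pointwise} and derive the other results from it.
The probability estimate is stated where it is needed and is proved at the end of
the section. The letter $C$ stands for constants depending only on $m$, $n$, $p$
and $\gamma$.

\begin{proof}[Proof of Theorem~\ref{pointwise}]
The cases $L=0$, $Z=\emptyset$ and $Z=\R^m$ are trivial, so we exclude them and use
the notation of Section~\ref{sec_whitney}.
Let $G$ be given by Lemma~\ref{skeleton} for the points $q_i=f(z_i)$.

Fix a sequence $t=(t_i)\in T:=[\frac14,\frac12]^{\N}$, to be chosen later, and
define on $\R^m$
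$$
u_i(x)=\big(t_ir_i-\dist(x,Q_i)\big)^+,
\qquad
\lambda(x)=\inf_{\#J=n+1}\ \sup_{i\notin J}u_i(x).
$$
Note that $u_i(x)=0$ unless $i\in I(x)$, and that $\lambda(x)$ is the $(n+2)$nd
largest of the numbers $u_i(x)$, counted with multiplicity.
Each $u_i$ is $1$-Lipschitz, and therefore so is $\lambda$. Set
$$
w_i(x)=\big(u_i(x)-\lambda(x)\big)^+,
\qquad
w(x)=(w_i(x))_{i\in\N},
\qquad
h(x)=\Vert w(x)\Vert.
$$
The vector $w(x)$ has at most $n+1$ nonzero entries, all with indices in $I(x)$.
Since each $w_i$ is $2$-Lipschitz,
\begin{equation}
\label{wlip}
\Vert w(x)-w(y)\Vert\le M|x-y|,\qquad\text{where } M=4(n+1).
\end{equation}
For each $x$ choose a nearest point $\bar x\in Z$, and define
$$
F(x)=
\begin{cases}
G\big(w(x)/h(x)\big)&\text{if } h(x)>0,\\
f(\bar x)&\text{if } h(x)=0.
\end{cases}
$$
As $h$ vanishes on $Z$, this mapping extends $f$.
Let $R=0$ on $Z$ and $R=\delta/h\in(0,\infty]$ off $Z$.
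We will show that \eqref{key} holds with $g=CL(1+R)$, whatever the choice of $t$.

We claim first that
\begin{equation}
\label{toZ}
d(F(x),f(z))\le CL|x-z|\qquad\text{for all } x\in\R^m,\ z\in Z.
\end{equation}
If $h(x)=0$, this follows from $|\bar x-z|\le2|x-z|$.
Otherwise pick $i\in\spt w(x)$. By \eqref{whitney} we have
$D(I(x))\le24L\delta(x)$, so \eqref{G} with $v=w(x)/h(x)$ and $v'=e_i$ gives
$$
d(F(x),f(z_i))\le CL\delta(x)\le CL|x-z|.
$$
Also $|z_i-z|\le12\delta(x)+|x-z|\le13|x-z|$, and \eqref{toZ} follows.

Inequality \eqref{key} is contained in \eqref{toZ} when $x\in Z$, and it is trivial
when $R(x)=\infty$. We may thus assume that $h(x)>0$.
If $M|x-y|\ge h(x)$, then $\delta(x)\le MR(x)|x-y|$, and two applications of
\eqref{toZ} with $z=\bar x$ give
$$
d(F(x),F(y))\le CL\big(2\delta(x)+|x-y|\big)\le CL\big(1+R(x)\big)|x-y|.
$$
If $M|x-y|<h(x)$, then \eqref{wlip} shows that $h(y)>0$ and
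$$
\left\Vert\frac{w(x)}{h(x)}-\frac{w(y)}{h(y)}\right\Vert
\le\frac{\Vert w(x)-w(y)\Vert+|h(y)-h(x)|}{h(x)}
\le\frac{2M|x-y|}{h(x)}.
$$
By \eqref{whitney}, the points $z_i$ with $i\in I(x)\cup I(y)$ lie within
$13(\delta(x)+|x-y|)$ of $x$. Hence \eqref{G} gives
$$
d(F(x),F(y))\le CL\big(\delta(x)+|x-y|\big)\frac{|x-y|}{h(x)}
\le CL\big(R(x)+1\big)|x-y|.
$$
This proves \eqref{key}.

It remains to choose $t$. Give $T$ the product probability measure $\mathbb P$
under which the $t_i$ are independent and uniformly distributed, and write $R_t$ for
$R$. The function $(t,x)\mapsto R_t(x)$ is Borel, because $h$ is built from the
jointly continuous functions $u_i$ by countable suprema, infima, sums and
differences.

\begin{lemma}
\label{moment}
If $1\le p<n+1$, then $\int_TR_t(x)^p\,d\mathbb P(t)\le C(m,n,p)$ for every
$x\in\R^m$.
\end{lemma}

By the lemma and Tonelli's theorem,
$$
\int_T\int_{\R^m}R_t^p\,d\mu\,d\mathbb P(t)\le C\mu(\R^m).
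$$
So the inner integral is at most $C\mu(\R^m)$ for some $t$, and for this $t$ the
function $g=CL(1+R_t)$ obeys the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Apply Theorem~\ref{pointwise} with $\mu$ equal to Lebesgue measure restricted to
$\Omega$, so that $\mu(\R^m)\le(\diam\Omega)^m$. Then apply Lemma~\ref{acl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{heis} and Corollary~\ref{local}]
By Theorem~\ref{WY} we may take $Y=\He^n$ in the preceding proof.
Let $F=(\xi,\tau)$ and $g$ be as there.
The set $F(\Omega)$ is bounded, so all the coordinate functions are Lipschitz on
it, the first $2n$ of them with constant $1$.
Lemma~\ref{acl} shows that every component $F_j$ lies in $ACL^p(\Omega)$, and that
$|\partial_kF_j|\le g$ almost everywhere for $j\le2n$. This gives the norm bounds.

Let $e$ be the $k$th coordinate vector of $\R^m$, and let $x\in\Omega$ be a point
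at which $g$ is finite and $\partial_kF$ exists. Almost every point qualifies.
By \eqref{cc} and \eqref{key},
$$
\big|\tau(x+se)-\tau(x)-2\omega\big(\xi(x),\xi(x+se)-\xi(x)\big)\big|
\le2g(x)^2s^2.
$$
Dividing by $|s|$ and letting $s\to0$ yields \eqref{contact}.
Thus $F\in W^{1,p}(\Omega,\He^n)$.

For the corollary, take $d\mu=e^{-|x|}\,dx$ in Theorem~\ref{pointwise}.
Then $g\in L^p_{loc}(\R^m)$, and the same reasoning applies on every ball.
\end{proof}

Only the probability estimate is left.

\begin{proof}[Proof of Lemma~\ref{moment}]
We may assume that $x\notin Z$. Since $x$ is fixed, we omit it from $\delta$, $h$,
$\lambda$, $R$ and $u_i$. The random variables
$$
X_i=t_ir_i-\dist(x,Q_i),\qquad i\in I(x),
$$
are independent, and by \eqref{whitney} each is uniformly distributed on an interval
of length $r_i/4\ge\delta/24$. Moreover, $x$ belongs to some cube $Q_j$, and so
$\max_iu_i\ge r_j/4\ge\delta/24$ for every $t$.

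Let $s\ge24$ and suppose that $R>s$. Choose distinct indices $i_0,\dots,i_{n+1}$
carrying the $n+2$ largest values $u_{i_0}\ge\dots\ge u_{i_{n+1}}=\lambda$. Then
$$
u_{i_0}-\lambda\le h<\delta/s\le\delta/24\le u_{i_0}.
$$
Hence $\lambda>0$. It follows that all the $i_k$ lie in $I(x)$, that
$u_{i_k}=X_{i_k}$, and that
\begin{equation}
\label{tie}
X_{i_0}-\delta/s\le X_{i_k}\le X_{i_0}\qquad\text{for } k=1,\dots,n+1.
\end{equation}

Now consider a fixed tuple $(i_0,\dots,i_{n+1})$ of distinct elements of $I(x)$.
Given $X_{i_0}$, the $n+1$ conditions in \eqref{tie} are independent, and each has
probability at most $24/s$. By \eqref{overlap} there are at most $N^{n+2}$ tuples.
Therefore
$$
\mathbb P(R>s)\le N^{n+2}\,(24/s)^{n+1}\qquad\text{for } s\ge24.
$$
Since $p<n+1$, we conclude that
\[
\int_TR^p\,d\mathbb P
=\int_0^\infty ps^{p-1}\,\mathbb P(R>s)\,ds
\le24^p\left(1+\frac{pN^{n+2}}{n+1-p}\right).
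\qedhere
\]
\end{proof}

\begin{remark}
The extension constructed in \cite{zimmerman} does not depend on $p$, and the same
can be arranged here. Let $p_j=n+1-1/j$ for $j\ge1$, and let $K_j$ be the constant
of Lemma~\ref{moment} for the exponent $p_j$. By Tonelli's theorem, some $t$
satisfies
$$
\sum_{j\ge1}2^{-j}K_j^{-1}\int_{\R^m}R_t^{p_j}\,d\mu\le\mu(\R^m).
$$
By H\"older's inequality, this one $t$ serves for all $1\le p<n+1$.
\end{remark}

\end{document}
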